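\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm,cite}

\begin{document}

\title{Top Quark Differential Distributions at Small Transverse Momentum: NNLO and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transverse momentum distribution of the top quark in pair production at hadron colliders. We show that its perturbative expansion is singular as $p_T\to0$, because of Coulomb exchange combined with the recoil against soft and collinear radiation. We derive a factorisation formula for this limit and obtain the two leading powers of $p_T$ in closed form at every order in $\alpha_s$. They comprise all divergent terms at NNLO, where $d\sigma/dp_T$ tends to a non-zero constant, and all power-divergent terms at N$^3$LO. We also determine the N$^3$LO singularities of the rapidity difference distribution, and show that resummation restores a smooth $p_T$ spectrum.
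\end{abstract}

\section{Introduction}

Differential NNLO predictions for top pair production, still preliminary at the time of the workshop summarised in Ref.~\cite{CMR}, are now the standard~\cite{CHM,CDGKM}. Beyond this order, the top quark $p_T$ distribution is known from soft-gluon and small-mass resummation~\cite{NNLL} and from approximate N$^3$LO calculations~\cite{Kid}. These address the partonic threshold and large $p_T$. At small $p_T$ the top mass $m$ is the only apparent scale, and fixed-order perturbation theory is usually considered adequate~\cite{CGN}.

The main goal of this paper is to determine the distribution beyond NNLO in the limit $p_T\to0$, where this expectation fails. We ask which singularities appear, what their coefficients are, and how they resum. The central results are the factorisation formula~(\ref{fact}), its all-order expansion~(\ref{allorders}), and the NNLO and N$^3$LO terms~(\ref{X2}) and~(\ref{X3}).

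The two effects involved are well understood separately. Coulomb corrections to the $M_{tt}$ distribution have a long history~\cite{FKS,HSY,Kiyo,Ju} and have recently reached NNLO in NRQCD~\cite{Klein}. Their meaning at high fixed orders was clarified in Ref.~\cite{BRF}, and their effect on top quark kinematics has been simulated in Refs.~\cite{SY,NPRR}. Recoil has been resummed for the transverse momentum of the pair~\cite{Zhu,CGT}, where Coulomb terms complicate the integration over $M_{tt}$~\cite{JS}. It has also been resummed for that of a single heavy quark, without Coulomb resummation~\cite{BL}. To our knowledge, the joint singular structure of the single-quark spectrum has not been derived before.

In the following we assume collinear factorisation and use the threshold expansion by regions~\cite{BS,BFS}. The derivation has the status usual for resummation formulae and is not a mathematical proof of factorisation. Our results are analytic and concern the singular limit; they do not amount to a complete N$^3$LO calculation.

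\section{Top quark production at small transverse momentum}

As in the NNLO calculations, we consider stable top quarks with pole mass $m$ and sum over spins. We set $\mu_R=\mu_F=2m$ and $a=\alpha_s(2m)/\pi$, with five light flavours; other scales follow from the renormalisation group. The top has rapidity $y$ and transverse momentum $\bm p_T$, and the pair has rapidity $Y$ and transverse momentum $\bm q$. The top momentum in the pair rest frame is $\bm k$, and $v=k/m$.

We first locate the singular region, in the spirit of Ref.~\cite{CW}. Take as variables $y$, $\bm p_T$, $\bm q$ and the antitop rapidity $\bar y$. At fixed order the cross-section is a distribution in $\bm q$. Away from $\bm k=0$ it depends smoothly on $\bm p_T$, and so does its integral over $\bm q$ and $\bar y$. (The four-top threshold is smoothed by the $\bar y$ integral.) Near $\bm k=0$ one has $\bm p_T\simeq\bm q/2$. A singularity at $p_T=0$ can therefore come only from the region where $k$ and $q$ are both small. There, up to cubic terms,
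\begin{equation}
\bm p_T=\bm k_\perp+\bm q/2,\qquad y=Y+k_z/m .
\label{kin}
\end{equation}

Three S-wave channels $c$, listed in Table~\ref{tab}, contribute at Born level, with $\hat\sigma_c=r_c\pi\alpha_s^2v/m^2$. Since $dM_{tt}^2/M_{tt}^2=2k\,dk/m^2$, the Born cross-section is $\delta^2(\bm q)\sum_cB_c(Y)\,dYd^2q\,d^3k$, where
\begin{equation}
B_c(Y)=\frac{r_c\,\alpha_s^2}{2m^5}\;x_1f(x_1)\,x_2f(x_2),\qquad x_{1,2}=\frac{2m}{\sqrt S}\,e^{\pm Y}.
\end{equation}
The PDFs are those of the channel, and for $q\bar q$ we sum over flavours and beam assignments.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
channel $c$ & $r_c$ & $C_a$ & $\gamma_a$ & $C_R$ & $D$\\
\hline
$gg\to$ singlet & $1/96$ & $C_A$ & $\beta_0/2$ & $0$ & $4/3$\\
$gg\to$ octet & $5/192$ & $C_A$ & $\beta_0/2$ & $C_A$ & $-1/6$\\
$q\bar q\to$ octet & $1/9$ & $C_F$ & $3C_F/2$ & $C_A$ & $-1/6$\\
\hline
\end{tabular}
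\caption{\label{tab}\small Born coefficients and colour factors. The Coulomb potential is $-D\alpha_s/r$, and $\beta_0=23/3$.}
\end{table}

The delicate point is that the recoil $q$ is comparable to the relative momentum $k\sim mv$, so that radiation might resolve the pair. We now show that it does not. A factor $a/v$ requires an intermediate $t\bar t$ state within $O(mv^2)$ of the final energy. Such a state can occur only after all partons with energy much larger than $mv^2$ have been emitted. For collinear partons, whose energy is of order $m$, the emission is then part of the local production vertex.

For a soft gluon with momentum $\bm l$ and energy $\omega\sim mv$, let $\mathcal H$ be the Coulomb Hamiltonian and $|0\rangle$ the pair at zero separation. Let $\langle\psi|$ be the outgoing scattering state with energy $E=k^2/m$. The emission vertex is $O=\bm T_t\,e^{-i\bm l\cdot\bm r/2}+\bm T_{\bar t}\,e^{i\bm l\cdot\bm r/2}$. From $\langle\psi|\mathcal H=E\langle\psi|$ we obtain, with any number of Coulomb exchanges before and after the emission,
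\begin{equation}
\langle\psi|O\frac1{E+\omega-\mathcal H}|0\rangle
=\frac1\omega\langle\psi|(\bm T_t+\bm T_{\bar t})|0\rangle
+\frac1\omega\langle\psi|[O,\mathcal H]\frac1{E+\omega-\mathcal H}|0\rangle .
\label{ident}
\end{equation}
The first term is eikonal emission from a point particle carrying the total colour, multiplied by the final-state wave function at the origin.

In the second term the resolvent creates a wave of wavelength $(m\omega)^{-1/2}$, much shorter than $1/k$ and $1/l$. We may thus expand $O$ and $\psi$ around $\bm r=0$. The kinetic part of the commutator is of relative order $kl/(m\omega)\sim v$. The potential commutes with the total colour, so its contribution starts at $\alpha_s\,\bm l\cdot\hat{\bm r}$. This is odd in $\hat{\bm r}$ and needs a factor $\bm k\cdot\bm r$ from $\psi$, which gives relative order $\alpha_s\sqrt v=(\alpha_s/v)\,v^{3/2}$. Emission from an exchanged gluon involves a loop in which the pair is off shell by $\omega$. It carries no factor $1/v$ and is an ordinary loop correction to the point-like process.

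Several emissions are treated by iterating Eq.~(\ref{ident}). Finally, ultrasoft gluons with energy $mv^2$ do not change $p_T$ at leading power. Their coupling to the total colour decouples from the Coulomb dynamics~\cite{BFS} and cancels between real and virtual terms, while their recoil and dipole coupling are of relative order $av$. We conclude that
\begin{equation}
\frac{d\sigma}{dY\,d^2q\,d^3k}=\sum_c\Phi_c(Y,\bm q)\,J_c(k).
\label{prod}
\end{equation}
Here $\Phi_c$ is the cross-section for a point-like state of mass $2m$, normalised to $\delta^2(\bm q)B_c$ at lowest order, and $J_c=1+O(a/v)$ is the Coulomb factor. This is the familiar NRQCD form, extended down to $q\sim k$.

By Eq.~(\ref{kin}) the $p_T$ distribution is a convolution of the two factors. In impact parameter space it becomes
\begin{equation}
F(y,b)\equiv\int d^2p_T\,e^{i\bm b\cdot\bm p_T}\frac{d\sigma}{dy\,d^2p_T}\simeq\sum_cW_c(y,b/2)\,C_c(b),
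\label{fact}
\end{equation}
where $W_c$ is the Fourier transform of $\Phi_c$ in $\bm q$, and $C_c(b)=\int d^3k\,e^{i\bm k_\perp\cdot\bm b}J_c(k)$. The equation describes the behaviour at $mb\gg1$, to which smooth terms in $\bm p_T$ do not contribute.

To find its accuracy, consider a term of relative order $a^n$ with $j\le n$ factors $a/v$ and $d$ further powers of $v$. Up to logarithms it scales as $p_T^{1-j+d}$, or as $b^{j-d-3}$. Equation~(\ref{fact}) contains all terms with $d=0$. A term with $j=n$ has no radiation, and isotropic relativistic corrections start at $v^2$. Its $O(v)$ correction is therefore $k_z$ times a function of $k$, which integrates to zero. The same holds for the shift $Y=y-k_z/m$.

All other corrections have $n-j+d\ge2$. At order $a^n$, Eq.~(\ref{fact}) thus gives the powers $b^{n-3}$ and $b^{n-4}$ exactly, with an error of order $b^{n-5}$ times logarithms. For these two powers we need $W_c$ only at one loop, and $C_c$ with the one-loop potential.

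\section{Soft and collinear radiation}

The function $W_c$ has the Collins--Soper--Sterman form~\cite{CSS,Univ}, with an additional single logarithm for a colour octet~\cite{SYY}. Defining $\ell=\ln(m^2b^2/b_0^2)$ and $b_0=2e^{-\gamma_E}$, we have
\begin{equation}
W_c(y,b/2)=\left[1+a\,w(\ell)+O(a^2)\right]B_c(y),\qquad
w(\ell)=-\frac{C_a}2\ell^2+G\ell+K,
\label{W}
\end{equation}
with
\begin{equation}
G=\gamma_a+\frac{C_R}2-\frac{\mathcal P}2,\qquad
K=h_c+\frac{\pi^2}6C_a-C_R+\mathcal C .
\label{GK}
\end{equation}
The operators $\mathcal P$ and $\mathcal C$ act by convolution on each of the two PDFs in turn, and the results are added. The kernels of $\mathcal P$ are the splitting functions, normalised by $df/d\ln\mu^2=(a/2)P\otimes f$. Those of $\mathcal C$ are~\cite{Univ}
\begin{equation}
\mathcal C_{qq}=\tfrac12C_F(1-z),\quad \mathcal C_{gq}=\tfrac12C_Fz,\quad \mathcal C_{qg}=\tfrac12z(1-z),\quad \mathcal C_{gg}=0 .
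\end{equation}
Linearly polarised gluons do not enter at this order, since gluon fusion produces a spin-zero state.

The constants $h_c$ multiply $a\,\delta(1-z)$ in the inclusive NLO cross-section for the point-like state, where $z=4m^2/\hat s$. They are~\cite{Petrelli,HSY,Kiyo}
\begin{align}
h_{gg,1}&=C_F\left(\tfrac{\pi^2}4-5\right)+C_A\left(1+\tfrac{\pi^2}{12}\right),\nonumber\\
h_{gg,8}&=C_F\left(\tfrac{\pi^2}4-5\right)+C_A\left(3-\tfrac{\pi^2}{24}\right),\\
h_{q\bar q,8}&=C_F\left(\tfrac{\pi^2}3-8\right)+C_A\left(\tfrac{59}9+\tfrac23\ln2-\tfrac{\pi^2}4\right)-\tfrac{11}3 .\nonumber
\end{align}

It remains to justify the conversion from $h_c$ to $K$. Virtual corrections are common to both, so the difference comes from real emission. For a heavy state at rest, the probability to emit a soft gluon with rapidity $\eta$ and polar angle $\theta$ is
\begin{equation}
dP=a\left[C_a\frac{dq^2}{q^2}\,d\eta-\frac{C_R}2\,\frac{d\omega}\omega\,d\cos\theta\right].
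\end{equation}
The first term is the same as for a colourless final state. In Drell--Yan production it converts $C_F(\pi^2/3-4)$ into $C_F(\pi^2/2-4)$~\cite{Univ}, so in general it adds $C_a\pi^2/6$.

With a cut $1-z=\omega/m<\delta$, the second term contributes $-aC_R\ln\delta$. A cut $q<q_c$ instead means $\omega<q_c/\sin\theta$. The average of $\ln\sin\theta$ over the sphere is $\ln2-1$, so the contribution becomes $-aC_R[\ln(q_c/2m)+1]$. The Fourier transform at impact parameter $b/2$ sets $q_c=2b_0/b$ and gives $aC_R(\ell/2-1)$, as in Eq.~(\ref{GK}).

\section{Coulomb exchange}

The Coulomb factor is $J_c={\rm Im}\,g/k$, where $g$ is $4\pi/m$ times the non-relativistic Green function at the origin. This is known at NLO~\cite{BSS,Kiyo}, and we rederive it in a form suited to the Fourier transform. We define
\begin{equation}
\rho=\frac\pi2Dm,\quad \lambda=a\rho,\quad \kappa=\sqrt{-k^2-i0},\quad \nu=\frac\lambda\kappa,\quad \Lambda=\ln\frac m\kappa .
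\end{equation}
Up to a real constant,
\begin{equation}
g=-\kappa+2\lambda\Big[\Lambda+\sum_{j\ge1}\zeta_{j+1}\nu^j\Big]+\delta g .
\end{equation}

The correction $\delta g$ is due to the one-loop potential
\begin{equation}
\delta V=-\frac{D\alpha_s}r\,\frac a4\left[a_1+2\beta_0\ln(2mre^{\gamma_E})\right],\qquad a_1=\frac{43}9 .
\end{equation}
It equals $-(4\pi/m)\int d^3r\,\mathcal G(r)^2\,\delta V$, where
\begin{equation}
\mathcal G(r)=\frac{m\kappa}{2\pi}\,e^{-\kappa r}\int_0^\infty dt\,e^{-2\kappa rt}\,(1+1/t)^\nu
\end{equation}
is the Coulomb Green function with one argument at the origin. Integrating over $r$ and setting $x=t/(1+t)$ in each factor gives
\begin{align}
\delta g&=\frac{a\lambda}2\int_0^1\frac{dx\,dx'\,(xx')^{-\nu}}{(1-xx')^2}
\left[a_1+2\beta_0\left(\Lambda+1-\ln\frac{1-xx'}{(1-x)(1-x')}\right)\right]\nonumber\\
&=\frac{a\lambda}2\sum_{N\ge1}\frac N{(N-\nu)^2}\left[a_1+2\beta_0\left(\Lambda+H_N-2H_{N-\nu}\right)\right],
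\label{dg}
\end{align}
where $H_z=\gamma_E+\psi(1+z)$. In the second line we expanded in $xx'$, using $\ln(1-z)/(1-z)^2=-\sum_NN(H_N-1)z^{N-1}$.

The $\nu^0$ term contains a divergent real constant. Differentiating with respect to $\kappa$ before the $r$ integral shows that its $\kappa$-dependent part is $(a\lambda/2)(a_1\Lambda+\beta_0\Lambda^2)$. The higher terms are finite and involve the numbers
\begin{equation}
e_j=\text{coefficient of }\nu^j\text{ in }\sum_{N\ge1}\frac{N\,(2H_{N-\nu}-H_N)}{(N-\nu)^2}.
\end{equation}
In particular $e_1=2\sum_NH_N/N^2-2\sum_{N'>N}1/(NN'^2)=2\zeta_3$, in agreement with the expansion of Eq.~(25) of Ref.~\cite{Kiyo}.

A term $\kappa^{-s}$ in $g$ gives $J=k^{-s-1}\sin(\pi s/2)$. Its contribution to $C_c$ is
\begin{equation}
\frac{4\pi}b\sin\frac{\pi s}2\int_0^\infty dk\,k^{-s}\sin kb=\frac{2\pi^2\,b^{s-2}}{\Gamma(s)} .
\label{rule}
\end{equation}
The integral converges for $0<s<2$. Its continuation in $s$ is the definition of fixed-order perturbation theory at threshold established in Ref.~\cite{BRF}, including the terms localised at $k=0$. Logarithms follow by differentiating in $s$. With $\hat a=a_1+2\beta_0\ln2$ we find
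\begin{align}
C_c(b)=\frac{4\pi^2\lambda}{b^2}\Bigg\{&1+\frac a4(\hat a+\beta_0\ell)
+\sum_{j\ge1}\frac{(\lambda b)^j}{(j-1)!}\bigg[\zeta_{j+1}\nonumber\\
&+\frac a4\Big((j+1)\,\zeta_{j+1}\,(\hat a+\beta_0\ell-2\beta_0H_{j-1})-2\beta_0e_j\Big)\bigg]\Bigg\}.
\label{C}
\end{align}

\section{The transverse momentum distribution at NNLO and beyond}

We now multiply Eqs.~(\ref{W}) and~(\ref{C}), and write $F=\sum_na^n\sum_cF^{(n)}B_c(y)$. The first two orders are
\begin{equation}
F^{(1)}=\frac{4\pi^2\rho}{b^2},\qquad
F^{(2)}=\frac{4\pi^2\zeta_2\rho^2}b+\frac{4\pi^2\rho}{b^2}\left[w(\ell)+\frac{\hat a+\beta_0\ell}4\right].
\end{equation}
For every $n\ge3$, up to $O(b^{n-5})$ times logarithms,
\begin{align}
F^{(n)}=\frac{4\pi^2}{b^3}\Bigg\{&\frac{\zeta_n(\rho b)^n}{(n-2)!}
+\frac{(\rho b)^{n-1}}{(n-3)!}\bigg[\zeta_{n-1}\,w(\ell)-\frac{\beta_0}2e_{n-2}\nonumber\\
&+\frac{n-1}4\,\zeta_{n-1}\left(\hat a+\beta_0\ell-2\beta_0H_{n-3}\right)\bigg]\Bigg\}.
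\label{allorders}
\end{align}

To return to momentum space we set $L=\ln(m^2/p_T^2)$ and use
\begin{equation}
\int\frac{d^2b}{(2\pi)^2}\,e^{-i\bm b\cdot\bm p_T}\,\frac{e^{u\ell}}{b^s}
=\frac{p_T^{s-2}}{2^s\pi}\,e^{u(L+2\gamma_E)}\,\frac{\Gamma(1-s/2+u)}{\Gamma(s/2-u)} .
\end{equation}
Expanding in $u$ gives, for $j\le2$ and up to constants,
\begin{equation}
\frac{\ell^j}{b^2}\to\frac{L^{j+1}}{4\pi(j+1)},\qquad
\frac{\ell^j}b\to\frac{\tilde L^j}{2\pi p_T},\qquad \tilde L=\ln\frac{m^2}{16p_T^2}.
\end{equation}
Writing $d\sigma/(dy\,d^2p_T)=\sum_na^n\sum_cX^{(n)}B_c(y)$, we obtain
\begin{align}
X^{(1)}={}&\pi\rho\,L+O(1),\\
X^{(2)}={}&\frac{\pi^3\rho^2}{3p_T}+\pi\rho\left[-\frac{C_a}6L^3+\frac12\Big(G+\frac{\beta_0}4\Big)L^2+\Big(K+\frac{\hat a}4\Big)L\right]+O(1),
\label{X2}\\
X^{(3)}={}&4\pi^2\zeta_3\rho^3\,\delta^2(\bm p_T)
+\frac{\pi^3\rho^2}{3p_T}\left[-\frac{C_a}2\tilde L^2+\Big(G+\frac{\beta_0}2\Big)\tilde L+K+\frac{\hat a}2-\beta_0\frac{\zeta_3}{\zeta_2}\right]\nonumber\\
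&+\pi\rho\left[\frac{C_a^2}{40}L^5-\frac{C_a}8\Big(G+\frac{5\beta_0}{12}\Big)L^4\right]+O(L^3).
\label{X3}
\end{align}
The NLO logarithm is a direct consequence of the one-loop Coulomb singularity. Equation~(\ref{X2}) contains every NNLO term that diverges as $p_T\to0$, and the first line of Eq.~(\ref{X3}) every power-divergent N$^3$LO term.

The second line of Eq.~(\ref{X3}) goes beyond Eq.~(\ref{allorders}). It follows from the Sudakov exponent $-aC_a\ell^2/2-a^2\beta_0C_a\ell^3/12$, whose two-loop expansion is $C_a^2\ell^4/8-C_a(G/2+\beta_0/12)\ell^3$ once the single logarithm of Eq.~(\ref{W}) is included. The product of the one-loop terms of $W_c$ and $C_c$ adds $-\beta_0C_a\ell^3/8$. The power corrections omitted in Eq.~(\ref{fact}) enter this order of $b$ with at most one emission. They carry at most $\ell^2$ and first affect the $L^3$ term.

At the next order the distribution is no longer integrable as an ordinary function. For $p_T>0$,
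\begin{equation}
X^{(4)}=-\frac{\pi\zeta_4\rho^4}{p_T^3}+\frac{4\pi\zeta_3\rho^3}{p_T^2}\left[C_aL-G-\frac{3\beta_0}4\right]+O\!\left(\frac{L^4}{p_T}\right),
\end{equation}
and Eq.~(\ref{allorders}) specifies its extension to $p_T=0$.

Three checks are available. First, the NNLO recoil logarithms can be obtained directly in momentum space. Integrating the one-loop Coulomb factor $\pi\lambda/k$ over $k_z$ gives $\pi\lambda\ln(m^2/|\bm p_T-\bm q/2|^2)$. Its azimuthal average is $\pi\lambda\min(L,t)$, with $t=\ln(4m^2/q^2)$. The cumulative distribution in $q$ is $1+a\,w(t)$, so the result is $\pi\lambda\int_0^Ldt\,[1+a\,w(t)]$. This reproduces the $C_a$, $G$ and $K$ terms of Eq.~(\ref{X2}).

Second, the same ingredients fix the non-logarithmic $1/v$ term of the NNLO partonic cross-section. At $\mu=m$, and in units of $(\alpha_s/4\pi)^2\hat\sigma_c$, its coefficient is
\begin{equation}
8\pi^2D\left[h_c+\frac{a_1}4+\Big(2\gamma_a-\frac{3\beta_0}2\Big)\ln2\right].
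\end{equation}
This equals $3.951$ for $q\bar q$ and, with colour weights $2/7$ and $5/7$, $-8.623$ for $gg$, in agreement with Ref.~\cite{BCFMS}. Third, the $\delta^2(\bm p_T)$ term integrated over $y$ reproduces the threshold-localised cross-section in Eq.~(43) of Ref.~\cite{BRF}. We see that at fixed order this contribution, $0.59$~pb at 13~TeV~\cite{BRF}, lies entirely in the first $p_T$ bin, however narrow.

As an illustration, Eq.~(\ref{X2}) implies that the NNLO spectrum does not vanish at the origin:
\begin{equation}
\lim_{p_T\to0}\frac{d\sigma^{\rm NNLO}}{dy\,dp_T}
=\frac{\pi^4\alpha_s^4}{12m^3}\,x_1x_2\left[\frac{133}{6912}\,f_gf_g+\frac1{324}\sum_q\left(f_qf_{\bar q}+f_{\bar q}f_q\right)\right].
\end{equation}
In each channel the $y$-integrated intercept is $\pi^3\alpha_s^2D^2/12$ times the Born threshold slope $v^{-1}d\sigma/dM_{tt}$, independently of the PDFs. For gluon fusion and $\alpha_s=0.1$ this factor is $1.4\%$. The prediction can be tested against existing NNLO codes with fine bins.

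\section{The rapidity difference distribution}

Another observable that is measured alongside $M_{tt}$ is $\Delta y=y-\bar y$. It vanishes at $k_z=0$ for any $\bm q$, so recoil generates no Sudakov logarithms. For small $k$ one has $\Delta y=4k_z/M_T$, with $M_T^2=4m^2+q^2$. Equation~(\ref{prod}), now used for all $q$, gives
\begin{equation}
\frac{d\sigma}{d\Delta y}\simeq\sum_c\int dYd^2q\;\Phi_c\,\frac{M_T}4\int d^2k_\perp\,J_c(k)\Big|_{k_z=M_T\Delta y/4}.
\end{equation}
Through N$^3$LO, only two terms of $J_c$ lead to unbounded contributions. From Eqs.~(\ref{dg}) and~(\ref{rule}) they are
\begin{equation}
\frac{\pi^2\lambda^2}{3k^2}\left[1+\frac a2\left(a_1+\beta_0\ln\frac{m^2}{k^2}-2\beta_0\frac{\zeta_3}{\zeta_2}\right)\right]+4\pi^2\zeta_3\lambda^3\,\delta^3(\bm k).
\end{equation}

Let $U_c^{(0)}+aU_c^{(1)}$ be the expansion of $\int dYd^2q\,\Phi_c\,M_T/2m$. This is an NLO moment of S-wave production~\cite{Petrelli}, which includes the channels that open at that order, and $U_c^{(0)}=\int dY\,B_c$. With $L_y=\ln(4/\Delta y^2)$, we find up to bounded terms
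\begin{align}
\frac{d\sigma}{d\Delta y}={}&\sum_c\frac{\pi^3m\rho^2a^2}6\left\{U_c^{(0)}L_y
+a\left[\frac{\beta_0}4U_c^{(0)}L_y^2+\left(U_c^{(1)}+\Big(\frac{a_1}2-\beta_0\frac{\zeta_3}{\zeta_2}\Big)U_c^{(0)}\right)L_y\right]\right\}\nonumber\\
&+\sum_c4\pi^2\zeta_3\rho^3a^3\,U_c^{(0)}\,\delta(\Delta y).
\end{align}
For this observable the singular terms are thus complete through N$^3$LO.

\section{Resummation and unstable top quarks}

The leading terms of Eq.~(\ref{C}) sum to
\begin{equation}
C^{\rm FO}(b)=\frac{4\pi^2\lambda}{b^2}+\frac{4\pi^2\lambda^2}b\sum_{N\ge1}\frac{e^{\lambda b/N}}{N^2}.
\end{equation}
In the attractive channel this grows exponentially, so it cannot be the Fourier transform of a physical distribution. To understand why, we define the top momentum at the time of decay. For a width $\Gamma_t$, the leading-order momentum distribution is~\cite{mom}
\begin{equation}
J(k)=2\Gamma_t\int_0^\infty dt\,e^{-2\Gamma_tt}\,\big|\langle\bm k|e^{-i\mathcal Ht}|0\rangle\big|^2 .
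\label{width}
\end{equation}
For $\Gamma_t\to0$ at fixed $\alpha_s$, different energy levels cease to interfere. The continuum gives the Sommerfeld factor $1+\pi\lambda/k+\sum_N2\lambda^2/(\lambda^2+N^2k^2)$. Each bound state adds its own momentum distribution, with weight $(2\pi)^3|\psi_N(0)|^2=8\pi^2\lambda^3/N^3$. The narrow-width function is therefore
\begin{equation}
C^{\rm NW}(b)=\frac{4\pi^2\lambda}{b^2}+\frac{4\pi^2\lambda^2}b\sum_{N\ge1}\frac{e^{-|\lambda|b/N}}{N^2}
+8\pi^2\lambda^3\,\theta(\lambda)\sum_{N\ge1}\frac{I_N(b)}{N^3},
\end{equation}
where $I_N(b)=\int d^3r\,\psi_N(\bm r+\bm b)\psi_N(\bm r)$ for the $N$th S-wave state.

The two functions coincide for the octet. For the singlet, the virial theorem gives $I_N=1-\lambda^2b^2/(6N^2)+\dots$, and hence
\begin{equation}
C^{\rm NW}-C^{\rm FO}=8\pi^2\lambda^3\sum_{N\ge1}\frac1{N^3}\left[I_N(b)-\frac{\sinh(\lambda b/N)}{\lambda b/N}\right]
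=-\frac{8\pi^2}3\zeta_5\,\lambda^5b^2+\dots
\end{equation}
The fixed-order series assigns to each bound quark the imaginary momentum $i\lambda/N$. This is harmless for $M_{tt}$, which measures the energy, but not for $p_T$. The expansion agrees with the narrow-width limit through N$^4$LO, which also confirms the coefficient of $\delta^2(\bm p_T)$ in Eq.~(\ref{X3}), and departs from it at N$^5$LO.

The resummed spectrum follows from Eq.~(\ref{fact}) with $C^{\rm NW}$, the $O(a)$ corrections of Eq.~(\ref{C}) to the order being matched, and the resummed $W_c$. Since $|I_N|\le1$, the Coulomb function grows at most like a power of $b$. The Sudakov factor, with the usual prescription at large $b$, falls faster than any power. The region $b<b_0/m$ can be cut off, as the resulting change is regular in $\bm p_T$ and is restored by matching. The resummed $d\sigma/d^2p_T$ is therefore smooth at $p_T=0$, by the same mechanism as in Drell--Yan production~\cite{PP}.

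For the top quark, the Sudakov scale defined by $aC_AL^2/2=1$, the Bohr momentum $\lambda$ and the width scale $\sqrt{m\Gamma_t}$ all lie between about 15 and 20~GeV. The physical width therefore also smooths the spectrum, and Eq.~(\ref{width}) includes this effect at leading power. The singularities derived here are properties of stable-top and narrow-width predictions. They matter for fine binning and for the first bin of a future N$^3$LO calculation, and we expect their effect on wide bins to be small. Work is still needed to obtain the $L^3$, $L^2$ and $L$ terms of Eq.~(\ref{X3}), which require two-loop matching coefficients and subleading-power corrections, and to quantify the resummation numerically.

\end{document}
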